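\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}

\title{Averaging across bifurcations of the invariant measures of a fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an averaging principle for systems whose fast component is a diffusion with invariant hypersurfaces, so that its invariant measures appear and disappear as the slow component moves. In general, the limit is not a Markov process on the set of ergodic measures. The state must also include the logarithmic distances to the hypersurfaces. We identify the limit on this larger space, which is an orthant or an open book, together with its reflection and branching rules.
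\end{abstract}

\section{Introduction}

Let a slow variable $z^\ve_t\in\RR^d$ be driven by a fast process $\xi^\ve_t$,
\begin{equation}\label{slow}
dz^\ve_t=v(\xi^\ve_t,z^\ve_t)\,dt+\sigma(z^\ve_t)\,dW_t ,
\end{equation}
where the fast process has generator $\ve^{-1}L_z$, with $z$ the current position of the slow variable. If $L_z$ has exactly one invariant probability measure for every $z$, then the limit of $z^\ve_t$, as $\ve\downarrow0$, is found by averaging $v$ (\cite{FW}, Chapter 7). Without uniqueness, the classical arguments only say that the limiting drift is the average of $v$ with respect to some invariant measure (\cite{Ku}, \cite{AV}).

Freidlin \cite{Fr} proposed describing such limits as a motion on the simplex of invariant measures. Freidlin and Koralov \cite{FK} did this for a finite Markov chain that splits into two ergodic classes when a one-dimensional slow variable changes sign. They obtained a Markov process on a graph whose points are the ergodic measures. Fast processes with several ergodic classes that do not change with $z$ are treated in \cite{GOPS} and \cite{Ka}.

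For a fast diffusion, the simplex can bifurcate by a mechanism that finite chains do not have: an invariant surface changes its stability. For example, let $\xi\in[0,1]$, and let $y=\log(\xi/(1-\xi))$ satisfy
\begin{equation}\label{ex}
dy_t=\ve^{-1}\big(\lambda(z_t)(1-\xi_t)-\xi_t\big)dt+\ve^{-1/2}dB_t .
\end{equation}
For $\lambda(z)>0$, the ergodic measures are the two point masses at the ends and a beta distribution, which merges with the mass at zero as $\lambda\downarrow0$. While $\lambda(z_t)<0$, the fast variable becomes exponentially small. When $\lambda(z_t)$ is positive again, the beta distribution is not restored until $R_t=-\ve\log\xi_t$, which moves with velocity $-\lambda(z_t)$, has returned to zero. Thus two states with the same $z$ and the same statistics of the fast variable can have different futures.

We find the limit for fast diffusions on a compact manifold with corners whose faces are invariant. The dimensions of both variables and the number of faces are arbitrary. To allow for a weak violation of invariance, we also include an inward drift of size $\delta=\delta(\ve)\ge0$.

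The main result (Theorem~\ref{main}) gives a substitute for unique ergodicity. An invariant measure on a face is called saturated if none of its Lyapunov exponents in the directions leading into that face is positive. Suppose that each face carries just one saturated measure, that the slow noise is non-degenerate, and that the set of double bifurcations is polar. Then $z^\ve_t$, together with the vector of logarithmic distances to the faces, converges to a Markov process. The faces may intersect, and no ellipticity or mixing is required of the fast process.

We then allow several saturated measures, assuming that the faces are disjoint and the fast process is elliptic in logarithmic coordinates. The limit lives on an open book. At the binding, it is either reflected obliquely or chooses a new page at random (Theorem~\ref{book}). Here the slow noise may be degenerate or absent. If only one face changes stability, the convergence holds in mean square at the rate $\sqrt\ve$ of the ergodic case, with no assumption on the bifurcation set (Theorem~\ref{rate}). Finally, Theorem~\ref{memory} shows that the limiting motion on the ergodic measures is then Markov if and only if $\ve\log(1/\delta)\to0$. In particular, the Markov property found in \cite{FK} fails for fast diffusions with exactly invariant surfaces.

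Several ingredients are known. For a fixed $z$, the role of the Lyapunov exponents is explained by the theory of stochastic bifurcations and persistence (\cite{Bax}, \cite{Sch}, \cite{HN}, \cite{Ben}); the term ``saturated'' comes from \cite{HS}. Small non-degenerate perturbations of such diffusions are studied in \cite{FK2} and \cite{KL}. For deterministic systems, the delay in (\ref{ex}) is the entry-exit phenomenon (\cite{DS}, \cite{HR}). Berglund and Gentz \cite{BG} showed that additive noise destroys such a delay unless it is exponentially small. Logarithmic variables are also used for individual-based population models (\cite{CMT}, \cite{CF}). Our description of the limit points follows the occupation measure method of Kurtz \cite{Ku} and its use by Hunt and Kurtz \cite{HK}. The main work is to show that these limit points are unique, although the trajectory may cross the bifurcation set infinitely often.

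\section{The fast-slow system}

Let $N$ be a compact smooth manifold with corners, and $N^\circ$ its interior. Its boundary hypersurfaces are $S_k=\{\varrho_k=0\}$, $1\le k\le r$, where $\varrho_k:N\to[0,1]$ are smooth defining functions. The faces are $S_I=\bigcap_{k\in I}S_k$, with $S_\emptyset=N$. For instance, $N$ may be a simplex, or a closed manifold cut or blown up along invariant submanifolds.

Let $Y_0,\dots,Y_\nu$ be vector fields on $N$ that depend on $z\in\RR^d$ and are tangent to every $S_k$. Put $L_z=Y_0+\frac12\sum_{i\ge1}Y_i^2$. Let $Y_*$ be a vector field with $Y_*\varrho_k>0$ on $S_k$ for each $k$. The system consists of (\ref{slow}) and
\[
d\xi^\ve_t=\frac1\ve(Y_0+\delta Y_*)\,dt+\frac1{\sqrt\ve}\sum_{i=1}^\nu Y_i\circ dB^i_t ,
\]
where $B$ and $W$ are independent Wiener processes. All the coefficients are smooth and bounded together with their derivatives. The initial point $(\xi_0,z_0)\in N^\circ\times\RR^d$ is fixed. We call $\sigma$ non-degenerate if it is a square matrix and $\sigma\sigma^T$ is uniformly positive definite. We assume that $\delta\to0$ and
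\[
\ve\log(1/\delta)\to\beta\in[0,\infty].
\]
The basic case $\delta=0$ corresponds to $\beta=\infty$.

Put $x_k=-\log\varrho_k$. By tangency, $Y_ix_k$ and $L_zx_k$ extend smoothly to $N$. Since $Y_*x_k$ is bounded from above, $\xi^\ve_t$ stays in $N^\circ$. Define
\[
R^\ve_t=\big(\ve x_1(\xi^\ve_t),\dots,\ve x_r(\xi^\ve_t)\big),
\]
and let $M^\ve$ be the occupation measure, $M^\ve([0,t]\times C)=\int_0^t1_C(\xi^\ve_s)ds$. Convergence of $z^\ve$ and $R^\ve$ is locally uniform in time, and that of $M^\ve$ is weak on each $[0,T]\times N$.

A probability measure $m$ on $N$ is $z$-invariant if $\int L_zf\,dm=0$ for all smooth $f$. This agrees with the usual notion (\cite{EK}, Theorem 4.9.17). Its Lyapunov exponents are
\[
\lambda_k(m,z)=-\int L_zx_k\,dm .
\]

\begin{lemma}\label{restr}
Let $m$ be $z$-invariant. If $m(S_k)<1$, its normalized restriction to $N\setminus S_k$ is $z$-invariant; if $m(S_k)>0$, so is its normalized restriction to $S_k$. If $m(S_k)=0$, then $\lambda_k(m,z)=0$.
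\end{lemma}
\proof
Let $\varphi$ be smooth, equal to one on $[0,1]$ and to zero on $[2,\infty)$, and let $\Phi'=\varphi$. The functions $f\varphi(x_k/n)$ and $n\Phi(x_k/n)$ are smooth on $N$. Applying $L_z$ to them gives $\varphi(x_k/n)L_zf+O(1/n)$ and $\varphi(x_k/n)L_zx_k+O(1/n)$. Integrate and let $n\to\infty$.
\qed
\medskip

Some of our results concern the following special case. Suppose that the $S_k$ are disjoint. We may then take $\varrho_k=1$ near the other faces, and put $x=\sum_kx_k$. Near $S_k$, use the coordinates $(\theta,x)$, $\theta\in S_k$, in which this part of $N^\circ$ is a half-cylinder, called the $k$-th end. There $L_z=L^k_z+e^{-x}L'_z$, where $L^k_z$ is invariant under translations in $x$ and $L'_z$ has bounded smooth coefficients.
\medskip

\noindent{\bf Condition (E).} {\it $N$ is connected, the $S_k$ are disjoint and connected, $L_z$ is elliptic on $N^\circ$, and $L^k_z$ is elliptic on $S_k\times\RR$, for all $z$ and $k$.}
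\medskip

Under (E), each $S_k$ carries a unique invariant measure $\mu_k(z)$. We put
\[
\lambda_k(z)=\lambda_k(\mu_k(z),z),\qquad b_k(z)=\int v(\xi,z)\,d\mu_k(z).
\]
These functions are smooth. For each smooth $f(\theta,z)$, the equation $L^k_zw=f-\int f\,d\mu_k(z)$ has a smooth solution $w(\theta,z)$. Let $\chi_k$ be a cutoff function that is supported in the $k$-th end and equals one for large $x$. We obtain functions $V_k=\chi_k\,(x+w_k(\theta,z))$ such that
\begin{equation}\label{Vk}
L_zV_k=-\lambda_k\chi_k+O(e^{-x}).
\end{equation}
Let $0<\gamma<1$ and $\psi_k=e^{-\gamma V_k}$. For large $x$ in the $k$-th end,
\[
L_z\psi_k=\psi_k\Big(\gamma\lambda_k+\frac{\gamma^2}2\sum_{i\ge1}(Y_iV_k)^2+O(e^{-x})\Big),
\]
and the sum is bounded away from zero by ellipticity. Hence, for fixed $z$, small $\gamma$ and large $x$, there is $c>0$ such that
\begin{equation}\label{psi}
L_z\psi_k\ge ce^{-\gamma x}\ \text{ if }\lambda_k\ge0,\qquad L_z\psi_k\le-ce^{-\gamma x}\ \text{ if }\lambda_k<0 .
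\end{equation}

\begin{lemma}\label{class}
Assume (E). There is a $z$-invariant probability measure on $N^\circ$ if and only if all $\lambda_k(z)>0$. It is then unique, and is denoted by $\mu_0(z)$. Every $z$-invariant measure is a convex combination of the $\mu_k(z)$, $k\ge1$, and of $\mu_0(z)$ if the latter exists.
\end{lemma}
\proof
The last claim follows from Lemma~\ref{restr}. By ellipticity, an invariant probability measure $\mu$ on $N^\circ$ is unique and has a positive density. If all $\lambda_k>0$, then $L_z\sum V_k\le-c$ outside a compact set, which implies existence (\cite{Kh}, Chapters 3 and 4).

Conversely, let $\mu$ exist. Testing with $f\varphi(x/n)$, as in Lemma~\ref{restr}, gives
\begin{equation}\label{zero}
\int L_zf\,d\mu=0\quad\text{if $f/(1+x)$, $Y_if$ and $L_zf$ are bounded.}
\end{equation}
If $\lambda_k\le0$, then $L_z(V_k+\psi_k)>0$ for large $x$ in the $k$-th end. Take $f=\phi(V_k+\psi_k)$, where $\phi$ is convex, vanishes up to a high level, and is eventually linear and increasing. Then $L_zf\ge0$ and $L_zf\not\equiv0$, contradicting (\ref{zero}).
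\qed

\section{The limiting process}\label{limit}

Let $z_t$ be a continuous path. A {\it response} to it consists of a continuous function $R_t\in[0,\infty)^r$ and a measurable family of probability measures $m_t$ with the following properties. For almost every $t$, the measure $m_t$ is $z_t$-invariant, and $m_t(S_k)=1$ whenever $R^k_t>0$. Moreover,
\begin{equation}\label{resp}
R^k_t=J^k_t-\max_{s\le t}(J^k_s-\beta)^+,\qquad J^k_t=-\int_0^t\lambda_k(m_s,z_s)\,ds .
\end{equation}
Thus $R^k$ has velocity $-\lambda_k(m_t,z_t)$ and is stopped from exceeding $\beta$. We identify families $m_t$ that agree almost everywhere. A solution of the {\it averaged system} is an adapted triple $(z,R,m)$, on a filtered space with a Wiener process $W$, such that $(R,m)$ is a response to $z$ and
\begin{equation}\label{avg}
z_t=z_0+\int_0^t\!\!\int v(\xi,z_s)\,m_s(d\xi)\,ds+\int_0^t\sigma(z_s)\,dW_s .
\end{equation}

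A $z$-invariant measure $m$ is {\it $I$-saturated} if $m(S_I)=1$ and $\lambda_k(m,z)\le0$ for all $k\notin I$. Put $I_t=\{k:R^k_t>0\}$. If $\beta>0$, then
\begin{equation}\label{compl}
\lambda_k(m_t,z_t)=0\quad\text{for almost every $t$ with }R^k_t=0,
\end{equation}
since a Lipschitz function has zero derivative almost everywhere on its zero set. If $\beta=0$, then $R\equiv0$ and each $J^k$ is non-decreasing. In both cases, $m_t$ is $I_t$-saturated for almost every $t$.
\medskip

\noindent{\bf Condition (U).} {\it For each $z$ and each non-empty face $S_I$, there is exactly one $I$-saturated $z$-invariant measure $\mu_I(z)$.}
\medskip

Only uniqueness is a restriction. Existence follows from Lemma~\ref{points} below, applied on $S_I$ with $v=0$, $\sigma=0$ and $\beta=0$. When $r=0$, Condition (U) is unique ergodicity. By compactness, it implies that $\mu_I(z)$ is continuous in $z$.

An index $k\notin I$ is {\it critical} for $\mu=\mu_I(z)$ if $\lambda_k(\mu,z)=0$ and $\mu(S_k)>0$. Bifurcations occur at such points. Let $\Sigma$ be the set of $z$ for which some $\mu_I(z)$ has at least two critical indices. Under (U), we have $m_t=\mu_{I_t}(z_t)$, so (\ref{resp}) is an equation for $R$ with a discontinuous right-hand side. The next lemma shows that its solution is unique even for very irregular paths.

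\begin{lemma}\label{uniq}
Assume (U) and $\beta>0$. A continuous path that avoids $\Sigma$ has at most one response. The response after time $t$ is determined by $R_t$ and the path after time $t$.
\end{lemma}
\proof
It is enough to show that $R_{t_0}$ and the path determine the response on a short interval after $t_0$. Let $I=I_{t_0}$ and $\mu=\mu_I(z_{t_0})$.

We use the following observation. Let intervals $[s_n,t_n]\subset[t_0,\infty)$ shrink to $t_0$, and let the averages of $m_t$ over them converge to $\bar m$. Then $\bar m$ is $z_{t_0}$-invariant. If $R^k>0$ on each $(s_n,t_n)$, then $\bar m(S_k)=1$. If $R^k_{s_n}=0$ for all $n$, then
\begin{equation}\label{obs}
\lambda_k(\bar m,z_{t_0})=-\lim_{n\to\infty}\frac{R^k_{t_n}}{t_n-s_n}\le0 .
\end{equation}

{\it Step 1.} Take $s_n=t_0$. Every limit $\bar m$ is $I$-saturated, and so equals $\mu$. Let $I'$ be the union of $I$ and the set of $k\notin I$ with $\lambda_k(\mu,z_{t_0})<0$. By (\ref{obs}), $R^k_t>0$ for all $k\in I'$ and all $t$ slightly larger than $t_0$. Hence $\mu(S_{I'})=1$ and $\mu=\mu_{I'}(z_{t_0})$.

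The remaining indices form the set $P=\{k\notin I':\mu(S_k)=0\}$, together with at most one critical index $j$. If $j$ exists, then $\mu(S_j)=1$. Indeed, otherwise Lemma~\ref{restr} shows that the normalized restriction of $\mu$ to $N\setminus S_j$ is a second $I'$-saturated measure. Therefore $\mu$ also equals $\mu_{I'\cup\{j\}}(z_{t_0})$.

{\it Step 2.} We claim that $R^k_t=0$ for all $k\in P$ and all $t$ slightly larger than $t_0$. If not, there are intervals $[s_n,t_n]$ shrinking to $t_0$ such that $\sum_{k\in P}R^k$ vanishes at $s_n$ and is positive on $(s_n,t_n]$. We are free to decrease $t_n$. Every limit $\bar m$ is carried by the closed set $\bigcup_{k\in P}S_k$, so $\bar m\ne\mu$.

Pass to a subsequence. If $j$ does not exist, or if $R^j_{s_n}=0$ for all $n$, then $\bar m$ is $I'$-saturated by (\ref{obs}). If $R^j_{s_n}>0$ for all $n$, decrease $t_n$ so that $R^j>0$ on $[s_n,t_n]$; then $\bar m$ is $(I'\cup\{j\})$-saturated. In either case $\bar m=\mu$, a contradiction.

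{\it Step 3.} If $j$ does not exist, then $I_t=I'$ just after $t_0$. Otherwise, $I_t$ is either $I'$ or $I'\cup\{j\}$. Put $g(t)=\lambda_j(\mu_{I'\cup\{j\}}(z_t),z_t)$, so that $\dot R^j=-g$ on $\{R^j>0\}$. For almost every $t$ with $R^j_t=0$, we have $g(t)\ge0$. Indeed, if $g(t)<0$, then $\mu_{I'\cup\{j\}}(z_t)$ is $I'$-saturated and hence equals $m_t$, contrary to (\ref{compl}). Thus
\[
R^j_t=-\int_{t_0}^tg\,ds+\int_{t_0}^tg\,1_{\{R^j_s=0\}}\,ds ,
\]
where the last term is non-decreasing and grows only when $R^j=0$. By Skorokhod's lemma, $R^j_t=\max_{t_0\le s\le t}\big(-\int_s^tg\big)$. So the path determines $I_t$, then $m_t=\mu_{I_t}(z_t)$, and then $R_t$.
\qed
\medskip

\noindent{\bf Example.} Consider the stochastic replicator equation with $r$ strategies (compare with \cite{HI}). Here $N$ is the simplex, $\varrho_k=\xi_k$, and the process with generator $L_z$ is
\[
\xi_k=\frac{e^{y_k}}{\sum_je^{y_j}},\qquad dy=F(\xi)\,dt+dB,\qquad F(\xi)=Q(z)\xi+c(z).
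\]
Assume that $u\cdot Q(z)u<0$ for all $u\ne0$ with $\sum u_k=0$. We check (U).

We have $L_z\log\xi_k=F_k-q$ for a function $q$ that does not depend on $k$. So, by Lemma~\ref{restr}, an invariant measure $m$ carried by one open face, with mean $p$, has $\lambda_k(m,z)=F_k(p)-p\cdot F(p)$. Let $p^*$ be a Nash equilibrium of the game restricted to $S_I$. If $p\in S_I$, then
\[
\sum_kp^*_k\lambda_k(m,z)=(p^*-p)\cdot F(p)\ge-(p-p^*)\cdot Q(z)(p-p^*),
\]
which is positive unless $p=p^*$. For an $I$-saturated measure, the left-hand side is non-positive. Decomposing such a measure over the open faces, we see that it is carried by the open face containing $p^*$. The process is elliptic there, so the measure is unique.

At a point of $\Sigma$, some $p^*$ has two unused best replies. By Sard's theorem, after almost any constant vector is added to $c(z)$, the set $\Sigma$ lies in finitely many submanifolds of codimension two.
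\medskip

For the rest of this section, assume (E) and $\delta=0$, but not (U). At most one coordinate of $R$ is positive. Thus $(z,R)$ lives on an open book with $r$ pages and the binding $\{R=0\}$. Inside the $k$-th page, $m_t=\mu_k(z_t)$ and
\begin{equation}\label{page}
dz_t=b_k(z_t)\,dt+\sigma(z_t)\,dW_t,\qquad dR^k_t=-\lambda_k(z_t)\,dt .
\end{equation}
To describe the motion at the binding, define
\[
D_0=\{\lambda_j>0\text{ for all }j\},\qquad D_k=\{\lambda_j>0\text{ for all }j\ne k\},
\]
and put $b_0(z)=\int v\,d\mu_0(z)$ on $D_0$. Let $\mathcal B$ be the set where no $\lambda_j$ vanishes and at least two are negative. The complement of $\mathcal B\cup D_1\cup\dots\cup D_r$ is the closed set
\[
\Sigma'=\bigcup_{j\ne k}\{\lambda_k=0,\ \lambda_j\le0\}.
\]
Let $\zeta=\inf\{t:R_t=0,\ z_t\in\Sigma'\}$.

By (\ref{compl}) and Lemma~\ref{class}, for almost every $t$ with $R_t=0$, the measure $m_t$ gives weight to $\mu_k(z_t)$, $k\ge1$, only if $\lambda_k(z_t)=0$. Consequently, for almost every such $t$,
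\begin{equation}\label{bind}
z_t\notin\mathcal B,\quad\text{and, if }t<\zeta,\text{ all }\lambda_k(z_t)\ge0 .
\end{equation}
For $t<\zeta$, moreover, $m_t=\mu_0(z_t)$ if all the exponents are positive, and $m_t=\mu_k(z_t)$ if $\lambda_k(z_t)=0$.
\medskip

\noindent{\bf Reflection.} Lemma~\ref{corr} will show that $b_0=b_k+\lambda_kh$ on $D_0$, where $h=h_k$ is smooth on $D_k$. Suppose that $R=0$ and $z\in D_k$ at some moment, from which we now count time. Until $z$ leaves $D_k$, the coordinates $R^j$, $j\ne k$, stay at zero. The process $\Lambda_t=\int_0^t\lambda_k(z_s)1_{\{R_s=0\}}ds$ is non-decreasing by (\ref{bind}). Skorokhod's lemma now gives
\begin{equation}\label{refl}
dz_t=b_k(z_t)\,dt+h(z_t)\,d\Lambda_t+\sigma(z_t)\,dW_t,\qquad R^k_t=\Lambda_t-\int_0^t\lambda_k(z_s)\,ds,
\end{equation}
where
\[
\Lambda_t=\Lambda[z]_t:=\max_{s\le t}\int_0^s\lambda_k(z_u)\,du .
\]
This is reflection in the direction $(h(z),1)$. In example (\ref{ex}), with $v=\xi$ and $\lambda>-1$, one can take $h=1/(1+\lambda)$.

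\begin{lemma}\label{stab}
Let $h$ and $\lambda_k$ be bounded together with two derivatives, and let $z$ be an It\^o process with bounded drift and diffusion coefficients. Let $z'$ and $\Lambda'$ be continuous and adapted, with $\Lambda'_0=0$ and $|d\Lambda'|\le C_0\,dt$. Put $e=\Lambda'-\Lambda[z']$. Then, for each stopping time $\tau\le T$,
\[
\EE\sup_{t\le\tau}\Big|\int_0^th(z')\,d\Lambda'-\int_0^th(z)\,d\Lambda[z]\Big|^2\le C\,\EE\Big(\int_0^\tau|z'_t-z_t|^2dt+\sup_{t\le\tau}e_t^2\Big),
\]
where $C$ depends only on $T$ and the bounds. Equation (\ref{refl}) has a unique strong solution up to the exit time from $D_k$.
\end{lemma}
\proof
Put $\Delta=\Lambda'-\Lambda[z]$, so that $|\Delta_t|\le|e_t|+C\int_0^t|z'-z|\,ds$. The difference of the integrals equals
\[
\int_0^t(h(z')-h(z))\,d\Lambda'+h(z_t)\Delta_t-\int_0^t\Delta_s\,d\,h(z_s).
\]
Since $h(z_s)$ is an It\^o process with bounded coefficients, the estimate follows from Doob's inequality.

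For the last claim, localize, so that the coefficients are bounded. The function $\Lambda[z]$ has Lipschitz constant at most $\sup|\lambda_k|$. Thus the Picard iterates for (\ref{refl}) are It\^o processes with uniformly bounded coefficients. The estimate with $e=0$ gives their convergence, as well as pathwise uniqueness.
\qed
\medskip

\noindent{\bf Branching.} Suppose that $R_\tau=0$ and $z_\tau\in\mathcal B$. Near $\tau$, the signs of the exponents are constant, and $R_t\ne0$ for almost every $t$ by (\ref{bind}). After any zero of $R$ in this neighborhood, the coordinates with $\lambda_j>0$ stay at zero, so the sum of the other coordinates strictly increases. Hence $\tau$ is an isolated zero of $R$, and the process immediately enters a page $j$ with $\lambda_j(z_\tau)<0$. The averaged system does not say which one.

For $z\in\mathcal B$ and $\lambda_j(z)<0$, Lemma~\ref{corr} provides a bounded solution $H_j(\xi,z)$ of $L_zH_j=0$ that tends to one at $S_j$ and to zero at the other faces with negative exponents. It has a limit $p_{kj}(z)$ at every face $S_k$. The {\it branching rule} is
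\begin{equation}\label{rule}
\PP(\text{page $j$ is entered at time }\tau\mid\mathcal F_{\tau-})=p_{kj}(z_\tau),
\end{equation}
where $k$ is the page just left. If $\tau=0$, the probability is $H_j(\xi_0,z_0)$.

\section{Lemmas on the Poisson equation}

In this section we assume (E). We need solutions of the Poisson equation that remain smooth in $z$ when an exponent passes through zero, although the fast process is not positive recurrent there. We use weighted spaces, as in the general theory of \cite{LM}, but give a direct proof. The maximum principle, Harnack's inequality and the Schauder estimates are used as in \cite{GT}.

Fix $\bar z$, and let $A=\{k:\lambda_k(\bar z)<0\}$. Fix $0<\alpha<1$, and take H\"older norms with respect to a metric on $N^\circ$ that is a product on the ends. Define
\[
\mathbb Y=e^{-\gamma x}C^{0,\alpha},\qquad\mathbb X=e^{-\gamma x}C^{2,\alpha}\oplus\mathrm{span}\{\chi_k:k\notin A\}.
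\]

\begin{lemma}\label{fred}
The following hold for all sufficiently small $\gamma>0$.

(a) If $A\ne\emptyset$, then $L_{\bar z}:\mathbb X\to\mathbb Y$ is an isomorphism.

(b) If $A=\emptyset$ and $\ell\ge0$ is smooth, compactly supported and not identically zero, then $(u,c)\mapsto L_{\bar z}u+c\ell$ is an isomorphism from $(\mathbb X/\mathrm{constants})\times\RR$ onto $\mathbb Y$.
\end{lemma}
\proof
Write $L=L_{\bar z}$, and let $k\notin A$. By (\ref{Vk}) and (\ref{psi}), $V_k-\psi_k$ is superharmonic for large $x$, and it tends to infinity. Subtracting a small multiple of it, we get a maximum principle in the $k$-th end:
\medskip

\noindent(MP) If $a$ is large, and $u$ is bounded from above with $Lu\ge0$ on $\{x\ge a\}$, then $\sup_{x\ge a}u=\max_{x=a}u$.
\medskip

Next, let $u$ be bounded in this end, with $Lu=O(e^{-\gamma x})$. We show that
\begin{equation}\label{decay}
u=\mathrm{const}+O(e^{-\gamma x}).
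\end{equation}
Let $\omega(a)$ be the oscillation of $u$ on $\{x\ge a\}$, and $\omega_1(a)$ its oscillation on the connected slice $\{x=a+1\}$. Apply Harnack's inequality to $\sup_{x\ge a}u-u$ and to $u-\inf_{x\ge a}u$ in the slab $\{a\le x\le a+2\}$, and add the results. This gives
\[
\omega(a)+\omega_1(a)\le K\big(\omega(a)-\omega_1(a)\big)+Ce^{-\gamma a},
\]
where $K>1$ does not depend on $a$ or $\gamma$. By (\ref{psi}), we can apply (MP) to $\pm u+C\psi_k$, and so $\omega(a+1)\le\omega_1(a)+Ce^{-\gamma a}$. Thus
\[
\omega(a+1)\le\frac{K-1}{K+1}\,\omega(a)+Ce^{-\gamma a}.
\]
This implies (\ref{decay}) if $e^{-\gamma}>(K-1)/(K+1)$.

Take a smooth positive function $\Psi$ that, for large $x$, equals $\psi_k$ in the ends $k\in A$ and $1-\psi_k$ in the other ends. By (\ref{psi}), $L\Psi\le-ce^{-\gamma x}$ outside a compact set. Hence there is a smooth compactly supported $\ell_0\ge0$, $\ell_0\not\equiv0$, such that $(L-\ell_0)\Psi\le-ce^{-\gamma x}$ everywhere.

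Given $f\in\mathbb Y$, solve $(L-\ell_0)u=f$ in $\{x\le n\}$ with zero boundary values. By comparison, $|u|\le C\Psi$, uniformly in $n$. A subsequence converges to a solution on $N^\circ$, which belongs to $\mathbb X$ by (\ref{decay}) and the Schauder estimates. If $u\in\mathbb X$ and $(L-\ell_0)u=0$, then a positive supremum of $\pm u$ would be attained, by (MP), contradicting the strong maximum principle. So $L-\ell_0:\mathbb X\to\mathbb Y$ is an isomorphism. Multiplication by $\ell_0$ is compact, and therefore $L$ is Fredholm of index zero.

If $A\ne\emptyset$, the same argument shows that the kernel of $L$ is trivial, which proves (a). If $A=\emptyset$, every $u\in\mathbb X$ with $Lu\ge0$ attains its supremum and is thus constant. Hence the kernel consists of the constants, and $\ell$ is not in the range. This proves (b).
\qed
\medskip

Since $L_z\chi_k$ has compact support, $L_z:\mathbb X\to\mathbb Y$ depends smoothly on $z$. Thus the isomorphisms persist for $z$ near $\bar z$, with the same spaces, and their inverses are smooth in $z$.

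\begin{lemma}\label{corr}
(a) The functions $H_j$ and $p_{kj}$ in (\ref{rule}) exist. Locally uniformly in $z\in\mathcal B$, the $z$-derivatives of $H_j$ are bounded, and $H_j\to p_{kj}$ as $\xi\to S_k$.

(b) For each $k$, there are smooth functions $V,u,\ell$ on $N^\circ\times D_k$ and $h$ on $D_k$ such that
\begin{equation}\label{pois}
L_zV=-\lambda_k+\ell,\qquad L_zu=v-b_k-h\ell .
\end{equation}
Locally uniformly in $z$, the function $\ell\ge0$ has compact support in $N^\circ$, and $V-x_k$ and $u$ have the form $\sum_{j\ne k}s_j(z)x_j+w$, where the $s_j$ are smooth, and $w$, $Y_iw$ and the $z$-derivatives of $w$ are bounded. Moreover, $b_0=b_k+\lambda_kh$ on $D_0$.
\end{lemma}
\proof
(a) Near $\bar z\in\mathcal B$, put $H_j=\chi_j-L_z^{-1}(L_z\chi_j)$, using Lemma~\ref{fred}(a). The local definitions agree, by the maximum principle.

(b) Put $\tilde V=V_k+\sum_{j\ne k}(\lambda_k/\lambda_j)V_j$. By (\ref{Vk}), $L_z\tilde V+\lambda_k\in\mathbb Y$. Let $\bar z\in D_k$. If $\lambda_k(\bar z)<0$, Lemma~\ref{fred}(a) corrects $\tilde V$ to a solution of $L_zV=-\lambda_k$, on a neighborhood where $\lambda_k<0$.

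If $\lambda_k(\bar z)\ge0$, Lemma~\ref{fred}(b) corrects it to a solution of $L_zV=-\lambda_k+c(z)\ell_1$, where $\ell_1\ge0$ is a fixed bump function. The function $V(\cdot,\bar z)$ is bounded from below and is not constant. If $c(\bar z)\le0$, it would be superharmonic, and by (MP) it would attain its infimum, which is impossible. So $c>0$ near $\bar z$. A partition of unity in $z$ commutes with $L_z$. It gives $V$ and $\ell$ on all of $D_k$, with $\ell(\cdot,z)\not\equiv0$ whenever $\lambda_k(z)\ge0$.

Next, let $u_j(\theta,z)$ solve $L^j_zu_j=v-b_j$ on $S_j$, and put
\[
\tilde u=\sum_j\chi_ju_j+\sum_{j\ne k}\frac{b_k-b_j}{\lambda_j}V_j .
\]
The components of $L_z\tilde u-(v-b_k)$ belong to $\mathbb Y$. Lemma~\ref{fred}, with the function $\ell$ just constructed, gives local solutions $(u,h)$ of the second equation in (\ref{pois}); we take $h=0$ near points where $\lambda_k<0$. Use a partition of unity again.

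Finally, for $z\in D_0$, integrate (\ref{pois}) against $\mu_0(z)$. By (\ref{zero}), $\int\ell\,d\mu_0=\lambda_k$ and $b_0=b_k+h\int\ell\,d\mu_0$.
\qed

\section{Convergence of the fast-slow process}

\subsection{The limit points}

The first step uses neither (U) nor (E).

\begin{lemma}\label{points}
The family $(z^\ve,R^\ve,M^\ve,W)$ is tight. Every limit point has the form $(z,R,m_t(d\xi)dt,W)$ and solves the averaged system, with respect to the right-continuous filtration that it generates.
\end{lemma}
\proof
By It\^o's formula, the $k$-th coordinate of $R^\ve$ equals $J^\ve-K^\ve+e^\ve$, where
\[
J^\ve_t=\int_0^tL_{z^\ve_s}x_k(\xi^\ve_s)\,ds,\qquad K^\ve_t=\int_0^t\delta\,\frac{(Y_*\varrho_k)^+}{\varrho_k}(\xi^\ve_s)\,ds,
\]
and $\sup_{t\le T}|e^\ve_t|\to0$ in probability. We claim that, uniformly on $[0,T]$ in probability,
\begin{equation}\label{Keps}
K^\ve_t-\max_{s\le t}(J^\ve_s-\beta)^+\to0 .
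\end{equation}
Note that $\delta/\varrho_k=\delta\exp(R^{k,\ve}/\ve)$. If $\beta=\infty$, this tends to zero, since $R^{k,\ve}\le CT+o(1)$.

Let $\beta<\infty$ and $\eta>0$. Then $\dot K^\ve\to\infty$ uniformly on $\{R^{k,\ve}\ge\beta+\eta\}$. Hence $R^{k,\ve}\le\beta+\eta+o(1)$, and so $K^\ve_t\ge K^\ve_s\ge J^\ve_s-\beta-\eta-o(1)$ for $s\le t$. Also, $\dot K^\ve\to0$ uniformly on $\{R^{k,\ve}\le\beta-\eta\}$. If $s$ is the last time before $t$ at which $R^{k,\ve}\ge\beta-\eta$, then $K^\ve_t\le J^\ve_s-\beta+\eta+o(1)$. If there is no such time, then $K^\ve_t=o(1)$. This proves (\ref{Keps}).

The functions $J^\ve$ are uniformly Lipschitz, $z^\ve$ has bounded coefficients, and $N$ is compact. Tightness follows, and the limit satisfies (\ref{resp}). Since $R^{k,\ve}\varrho_k(\xi^\ve)\le\ve$, the limit satisfies $R^k_t\int\varrho_k\,dm_t=0$ for almost every $t$. It\^o's formula for $\ve f(\xi^\ve_t)$ gives $\int_0^t\int L_{z_s}f\,dm_s\,ds=0$. Using a countable dense set of functions $f$, we see that $m_t$ is $z_t$-invariant for almost every $t$. Independence of the increments of $W$ from the past is preserved in the limit, and the stochastic integrals converge (\cite{KP}, Theorem 2.2). This gives (\ref{avg}).
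\qed

\subsection{The case of one saturated measure}

\begin{theorem}\label{main}
Assume (U), and let $\sigma$ be non-degenerate. If $\beta>0$, assume also that the diffusion $dz_t=\sigma(z_t)dW_t$ starting at $z_0$ almost surely avoids $\Sigma$. Then the averaged system has a solution that is unique in law, and
\[
(z^\ve,R^\ve,M^\ve)\to\big(z,R,\mu_{I_t}(z_t)\,dt\big)
\]
in distribution. The pair $(z_t,R_t)$ is a Markov process. If $\beta=0$, then $R\equiv0$, and $z_t$ is the diffusion with drift $\int v\,d\mu_\emptyset(z)$.
\end{theorem}

The assumption on $\Sigma$ holds if $z_0\notin\Sigma$ and $\Sigma$ is covered by countably many submanifolds of codimension two, since a non-degenerate diffusion does not hit such submanifolds \cite{Fri}. In particular, the theorem applies to the generic replicator systems of Section~\ref{limit}.

\proof
By Lemma~\ref{points}, it remains to prove uniqueness and the Markov property. Let $(z,R,m)$ be a solution, and $b_t=\int v(\xi,z_t)\,m_t(d\xi)$. Since $b$ is bounded, Girsanov's theorem shows that the law of $z$ on $[0,T]$ is equivalent to the law $\PP_0$ of the diffusion without drift. Thus, almost surely, $z$ has a unique response. For $\beta>0$, this is Lemma~\ref{uniq}. For $\beta=0$, the response is $(0,\mu_\emptyset(z_t))$.

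The triples $(z,R,m_tdt)$ in which $(R,m)$ is a response to $z$ form a closed set, and the responses lie in a compact set. So the response, where it exists and is unique, is a Borel function of the path. It is non-anticipating by Lemma~\ref{uniq}. Hence $b_t$ is a fixed non-anticipating functional of $z$. The density of the law of $z$ with respect to $\PP_0$ is then
\[
\exp\Big(\int_0^T(\sigma\sigma^T)^{-1}b_t\cdot dz_t-\frac12\int_0^T|\sigma^{-1}b_t|^2dt\Big),
\]
which is the same for all solutions. After time $t$, both the response and the increments of this exponent depend only on $R_t$ and $(z_s)_{s\ge t}$. The Markov property therefore follows from that of $\PP_0$.
\qed

\subsection{The case of several saturated measures}

\begin{theorem}\label{book}
Assume (E), $\delta=0$, and $z_0\notin\Sigma'$.

(a) For any $\sigma$, the averaged system has a solution that obeys the branching rule (\ref{rule}), and its law up to time $\zeta$ is unique. If $\zeta>T$ almost surely, then $(z^\ve,R^\ve,M^\ve)$ converges in distribution on $[0,T]$ to this solution.

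(b) Suppose that $\sigma$ is non-degenerate, and that zero is a regular value of each function $\lambda_k$ and of each map $(\lambda_j,\lambda_k)$, $j\ne k$. Then $\zeta=\infty$ almost surely.
\end{theorem}
\proof
{\it Step 1. Every limit point obeys (\ref{rule}).} Let $\varphi\ge0$ be smooth, with compact support in a component of $\mathcal B$ on which $\lambda_j<0$. Put $F=\varphi(z)H_j(\xi,z)$. Since $L_zF=0$, the process $F(\xi^\ve_t,z^\ve_t)$ is a martingale plus a drift bounded by a constant $C$ that does not depend on $\ve$.

For a limit point, put $f_t=\varphi(z_t)p_{kj}(z_t)$ if $R^k_t>0$, and $f_t=0$ if $R_t=0$. By (\ref{bind}), $\PP(R_t=0,\ z_t\in\mathcal B)=0$ for almost every $t$. At such times, $F(\xi^\ve_t,z^\ve_t)$ converges to $f_t$, jointly with the other components, by Lemma~\ref{corr}(a). Therefore, for $s<t$ in a set of full measure,
\[
|\EE(f_t-f_s\mid\mathcal F_s)|\le C(t-s),\qquad|\EE f_t-F(\xi_0,z_0)|\le Ct,
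\]
where $\mathcal F_s$ is first taken to be the natural filtration.

The zeros of $R$ at which $z\in\mathcal B$ are isolated, so $f$ has one-sided limits. Passing to the right-continuous versions of $f$ and of the filtration, we see that $f_t+Ct$ is a submartingale and $f_t-Ct$ is a supermartingale. Thus $\EE(f_\tau\mid\mathcal F_{\tau-})=f_{\tau-}$ for each bounded predictable time $\tau>0$.

Every positive branching time is the first zero of $R$ after some rational time at which $R\ne0$, and these times are predictable. At a branching time, $f_{\tau-}=\varphi(z_\tau)p_{kj}(z_\tau)$, while $f_\tau$ is $\varphi(z_\tau)$ times the indicator that page $j$ is entered. Varying $\varphi$, we get (\ref{rule}). The rule for $\tau=0$ follows from the second estimate above.

{\it Step 2. Uniqueness.} Divide a solution into stages. A page stage starts inside a page, or at a branching time, and follows (\ref{page}) until the binding is reached. A binding stage starts when $R=0$ and $z\in\bigcup_kD_k$. For it, choose the first index $k$ that minimizes $\lambda_k(z)$; then $z\in D_k$. The stage follows (\ref{refl}) until $z$ leaves $D_k$. Each stage has positive length, and it is followed by another one unless it ends at $\zeta$.

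By Lemma~\ref{stab}, each stage is a measurable function of its starting point, the page chosen (if there is a choice), and the subsequent increments of $W$. These increments are independent of the past, and the choices obey (\ref{rule}). By induction, the law of the first $n$ stages is unique.

Suppose that the stages accumulate at $t_*<\infty$. Page stages end on the binding and binding stages begin there. So the zeros of $R$ accumulate at $t_*$, which implies that $R_{t_*}=0$ and $z_{t_*}\notin\mathcal B$. Suppose that $z_{t_*}\in\bigcup_kD_k$. Then binding stages start at times $s$ arbitrarily close to $t_*$. For $s$ close enough, an index minimizing $\lambda_k(z_s)$ also minimizes $\lambda_k(z_{t_*})$. Hence $z_{t_*}\in D_k$, and such a stage lasts beyond $t_*$, a contradiction. Thus $z_{t_*}\in\Sigma'$, and the stages exhaust $[0,\zeta)$.

Before $\zeta$, the measure $m_t$ is determined by $(z_t,R_t)$. Together with Lemma~\ref{points} and Step 1, this proves (a).

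{\it Step 3. Proof of (b).} By Girsanov's theorem and \cite{Fri}, two exponents never vanish simultaneously along $z_t$. Suppose that $\zeta<\infty$. Then exactly one exponent, $\lambda_k$, vanishes at $z_\zeta$, and some other exponent is negative. By (\ref{bind}), $R_t\ne0$ for almost every $t$ just before $\zeta$.

We claim that $R_t\ne0$ for all such $t$. Otherwise, zeros of $R$ accumulate at $\zeta$; let $s$ be one close to $\zeta$. For $j\ne k$, the coordinate $R^j$ is monotone on $[s,\zeta]$ and vanishes at both ends, so it is identically zero. Hence an excursion into page $k$ ends at some $s'\in(s,\zeta)$. We have $\lambda_k(z_{s'})\ge0$, and equality is excluded because $s'<\zeta$. But then $R\equiv0$ on an interval after $s'$, a contradiction.

It is therefore enough to consider a solution of (\ref{page}) that starts inside a page $i$, and to show that almost surely no exponent vanishes at the first zero $\tau$ of $R^i$. Clearly, $\lambda_i(z_\tau)\ge0$.

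First we exclude $\lambda_i(z_\tau)=0$. Continue the solution of (\ref{page}) to negative $R^i$. Where $\nabla\lambda_i\ne0$, the system satisfies the parabolic H\"ormander condition: the columns of $\sigma$ span the $z$-directions, and one of their brackets with the drift has a non-zero $R^i$-component. By \cite{Ho}, $(z_t,R^i_t)$ has a density there, which is smooth jointly with $t>0$. Fix a compact subset $G$ of $\{\lambda_i=0\}$, a compact time interval in $(0,\infty)$, and a time grid of step $\eta$. If $G\times\{0\}$ is hit in this interval, then, for all small $\eta$, some grid point $t$ has $\mathrm{dist}(z_t,G)\le\eta^{1/3}$ and $|R^i_t|\le C\eta$. The probability that such a grid point exists is $O(\eta^{-1}\eta^{4/3})$, which tends to zero.

If $\lambda_i(z_\tau)>0$, then $\lambda_i(z_t)>1/n$ on $[q,\tau]$ for some $n$ and some rational $q<\tau$. Use $R^i_q-R^i_t$ as a new time. Then $z_\tau$ is the position, at the $\mathcal F_q$-measurable time $R^i_q>0$, of the diffusion whose generator is that of $z$ divided by $\max(\lambda_i,1/n)$. This diffusion is non-degenerate and has a transition density. The zero sets of the exponents have Lebesgue measure zero, so $z_\tau$ almost surely avoids them.
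\qed

\subsection{The rate of convergence}

\begin{theorem}\label{rate}
Assume (E), $\delta=0$, and $\lambda_j>0$ everywhere for $j\ge2$. Let $\lambda_1$ and $\sigma$ be arbitrary. Let $(z,R)$ be the strong solution of (\ref{refl}) with $k=1$, driven by the same $W$ as $z^\ve$, and put $R^j=0$ for $j\ge2$. Let $\tau$ be the first time at which $|z^\ve_t|\ge n$ or $|z_t|\ge n$. Then
\[
\EE\sup_{t\le T\wedge\tau}\big(|z^\ve_t-z_t|^2+|R^\ve_t-R_t|^2\big)\le C(n,T)\,\ve .
\]
\end{theorem}
\proof
Here $D_1=\RR^d$, and the solution of (\ref{refl}) is global because its drift is bounded by $\sup|v|$. Call a process $e_t$ {\it small} if $\EE\sup_{t\le T\wedge\tau}|e_t|^2\le C\ve$.

Let $j\ge2$. By It\^o's formula, $\ve x_j(\xi^\ve_t)-\int_0^tL_{z^\ve_s}V_j\,ds$ is small. For $|z|\le n$, the integrand is negative when $x_j$ exceeds a fixed level $a$. By considering the last time before $t$ at which $x_j\le a$, we see that $\ve x_j(\xi^\ve_t)$ is small.

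Now apply It\^o's formula to $\ve V$ and $\ve u$ from Lemma~\ref{corr}(b). The integrals with respect to $B$ have integrands of order $\sqrt\ve$. The terms $\ve(V-x_1)$, $\ve u$, and those containing $z$-derivatives are controlled by $C\ve(1+\sum_{j\ge2}x_j)$. Thus, with $\Lambda^\ve_t=\int_0^t\ell(\xi^\ve_s,z^\ve_s)\,ds$, equations (\ref{pois}) give
\begin{equation}\label{appR}
R^{1,\ve}_t=\Lambda^\ve_t-\int_0^t\lambda_1(z^\ve_s)\,ds+e_t,
\end{equation}
\begin{equation}\label{appz}
z^\ve_t=z_0+\int_0^tb_1(z^\ve_s)\,ds+\int_0^th(z^\ve_s)\,d\Lambda^\ve_s+\int_0^t\sigma(z^\ve_s)\,dW_s+e'_t,
\end{equation}
where $e$ and $e'$ are small.

The process $\Lambda^\ve$ is non-decreasing and Lipschitz, and it grows only when $R^{1,\ve}\le C\ve$. Since $R^{1,\ve}\ge0$, (\ref{appR}) implies that $\Lambda^\ve_t\ge\Lambda[z^\ve]_t-\sup|e|$. At the last point of growth of $\Lambda^\ve$ before $t$, the same formula gives $\Lambda^\ve_t\le\Lambda[z^\ve]_t+\sup|e|+C\ve$. So $\Lambda^\ve-\Lambda[z^\ve]$ is small.

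Subtract (\ref{refl}) from (\ref{appz}). By Lemma~\ref{stab} and Doob's inequality, the function $\Delta(t)=\EE\sup_{s\le t\wedge\tau}|z^\ve_s-z_s|^2$ satisfies $\Delta(t)\le C\ve+C\int_0^t\Delta(s)\,ds$. Gronwall's lemma gives the estimate for $z^\ve$, and (\ref{appR}) then gives the estimate for $R^\ve$.
\qed

\section{The motion on the simplex of invariant measures}

We now determine when the variable $R$ can be dropped. Assume (E), and let $\lambda_j>0$ everywhere for $j\ge2$. By Lemma~\ref{class}, Condition (U) holds, and $\mu_\emptyset(z)$ equals $\mu_0(z)$ if $\lambda_1(z)>0$ and $\mu_1(z)$ otherwise. The set $\Sigma$ is empty. So, for non-degenerate $\sigma$, Theorem~\ref{main} applies with any $\beta$. The pair $(z_t,m_t)$, where $m_t=\mu_{I_t}(z_t)$, is the limiting motion on the set of ergodic measures of the unperturbed system.

\begin{theorem}\label{memory}
Under these assumptions, suppose that $\sigma$ is non-degenerate and $\lambda_1$ takes both signs. Then $(z_t,m_t)$ is a Markov process if and only if $\beta=0$.
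\end{theorem}
\proof
For $\beta=0$, this is part of Theorem~\ref{main}. Let $\beta>0$. The coordinates $R^j$, $j\ge2$, vanish. As in Step 3 of Lemma~\ref{uniq}, $R=R^1$ is the Skorokhod reflection of $-\int_0^t\lambda_1(z_s)ds$ in $[0,\beta]$. It is thus a continuous functional of the path $z$. The law of $z$ is equivalent, on finite intervals, to that of a non-degenerate diffusion. So it has full support, and the conditional law of $z_t$ given the path up to $s<t$ is equivalent to the Lebesgue measure.

Where $\lambda_1(z_t)>0$, the measure $m_t$ tells whether $R_t=0$. Hence the event $G=\{\lambda_1(z_1)>0,\ R_1>0\}$ is determined by $(z_1,m_1)$. Let $\tau$ be the first zero of $R$ after time one, and let
\[
G'=G\cap\{\tau<\infty,\ \lambda_1(z_s)>0\text{ for }1\le s\le\tau\}.
\]
This event, and the value of $\tau$ on it, are determined by $(z_s,m_s)_{s\ge1}$. On $G'$, we have $R_1=\int_1^\tau\lambda_1(z_s)ds$. Also, $\PP(G'\mid\mathcal F_1)>0$ on $G$, where $\mathcal F_1$ is generated by the path up to time one. Therefore, on $G$,
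\[
R_1=\frac{\EE\big(1_{G'}\int_1^\tau\lambda_1(z_s)\,ds\mid\mathcal F_1\big)}{\PP(G'\mid\mathcal F_1)} .
\]
If $(z,m)$ were Markov, the right-hand side would be a function of $(z_1,m_1)$. Since $m_1=\mu_1(z_1)$ on $G$, we would have $R_1=g(z_1)$ almost surely on $G$, for some Borel function $g$.

A path that moves quickly to a point with $\lambda_1>0$ and stays there has $R_s=0$ for $s\in[1/2,1]$. One that moves quickly to a point with $\lambda_1<0$ has $R_s\ge a$ for these $s$, with some $a>0$. By continuity, all intermediate values occur. Choose $s\in[1/2,1)$ with $(1-s)\sup|\lambda_1|<a/10$. The events $\{0.2a<R_s<0.3a\}$ and $\{0.7a<R_s<0.8a\}$ have positive probability. On them, $R_1$ belongs to $(0.1a,0.4a)$ and $(0.6a,0.9a)$, respectively. Given either event, the law of $z_1$ is equivalent to the Lebesgue measure. So $g$ belongs to both intervals almost everywhere on $\{\lambda_1>0\}$, which is impossible.
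\qed
\medskip

Let us indicate what these results leave open. We have not treated intersecting faces with several saturated measures, such as those produced by attracting heteroclinic cycles, nor a slow diffusion coefficient that depends on the fast variable. Some restriction on double bifurcations is needed. If the drift in (\ref{ex}) is removed, both exponents vanish identically and $R^\ve\to0$. Yet the limiting drift of $z$ switches between $v(0,z)$ and $v(1,z)$ with the sign of a Wiener process, as in the null-recurrent averaging of \cite{KK}.

\end{document}
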